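\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\res}{\boldsymbol{\eta}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}[1]{[#1]_\eps}

\title{A short proof of the corrector estimates in\\
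homogenization of the Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the error estimates of Leitenmaier and Runborg
for the Landau-Lifshitz equation with a material coefficient of period
$\eps$. These estimates compare the exact solution with the homogenized
solution plus any number of correctors, in $H^q$ and over times
$O(\eps^\sigma)$, $0\le\sigma\le2$. The proof rests on two observations.
Every corrector is a finite sum of products of a fast and a slow function,
and the derivatives of the error are controlled by its $L^2$-norm through
parabolic smoothing on the scale $\eps$. No hypothesis is added. The rates
improve by a factor $\eps^{\sigma/2}$ for $0<\sigma\le1$, and the
regularity penalty for $\sigma>1$ disappears.
\end{abstract}

\section{Introduction}

If only the exchange interaction is retained, the magnetization $\m^\eps$
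of a periodic ferromagnetic composite obeys the Landau-Lifshitz equation
\begin{equation}\label{eq:LL}
 \partial_t\m^\eps=-\m^\eps\times L\m^\eps
   -\alpha\,\m^\eps\times(\m^\eps\times L\m^\eps),
 \qquad L=\nabla\cdot(a^\eps\nabla).
\end{equation}
Here $\alpha>0$ measures the damping and $a^\eps(x)=a(x/\eps)$ describes the
material. Initial data that do not depend on $\eps$ excite oscillations of
period $O(\eps^2)$ in time. An accurate expansion of $\m^\eps$ therefore
involves a fast time $t/\eps^2$ as well as a fast position $x/\eps$. Error
bounds for such expansions on short time intervals are the basis for the
analysis of heterogeneous multiscale methods for \eqref{eq:LL} in \cite{LR2}.

Qualitative homogenization results are available for the micromagnetic
energy \cite{AD} and for the evolution problem with random coefficients
\cite{ABMN}. Rates for expansions of any order were obtained by Leitenmaier
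and Runborg \cite[Theorem~3.1]{LR1}, under a uniform bound on
$\nabla\m^\eps$. Later, Chen, Liu and Sun \cite{CLS} and Guan, Qi and Sun
\cite{GQS} proved $H^1$ rates for more complete models without assuming this
bound. They use initial data adapted to the microstructure and two
correctors with no fast time, so their results do not contain the theorem of
\cite{LR1}. We know of no proof of that theorem other than the original one.

The purpose of this paper is to prove it more simply. As in \cite{LR1}, we
combine a residual bound with a stability estimate, but we obtain both in a
different way.
\begin{itemize}
\item All correctors lie in a class of functions with separated variables,
which is preserved by the operations that define them. This replaces the
Bochner-Sobolev calculus of \cite{LR1} and the energy analysis of the
degenerate corrector equation in its Appendix~A.
\item The residual is taken in the uniformly parabolic form of
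\eqref{eq:LL}. It is one polynomial in $\eps$, which we bound by counting
indices. The length of the approximation then plays no role in the stability
estimate.
\item Stability in $H^q$ follows from the $L^2$-estimate and a single energy
inequality for the derivatives $\eps\partial_{x_k}$. Powers of $L$, their
commutators, multiscale elliptic regularity and induction on $q$ are not
needed. The estimate is also sharper, so the final comparison with a longer
expansion in \cite{LR1} is needed only for $J\le1$ correctors.
\end{itemize}

Several ingredients come from earlier work. The corrector equations, their
growth rates and the induction showing that the expansion has formally unit
length are from \cite{LR1}. The complex solution formula in
Lemma~\ref{lem:linear} is from \cite{LR2}, where it is applied to the first
corrector. Combining the parabolic form of the equation with correctors that
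respect the length constraint is an idea of \cite{CLS}. Separation of
variables is classical for linear problems \cite{BLP} and is used for the
stationary second corrector in \cite{GQS}. Energy estimates based on Moser's
inequality and a gradient bound follow \cite{Melcher}. We prove everything we
use, apart from the standard facts listed in Section~\ref{sec:norms}.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:main} we
state the theorem and deduce it from three estimates. The correctors are
defined in Section~\ref{sec:hom}. The stability estimate is proved in
Section~\ref{sec:stab}, and the bounds for the correctors and the residual
in Section~\ref{sec:corr}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\mathbb{R}^n$, $n\le3$, be a box and let $Y=[0,1]^n$. All
functions and function spaces on these sets are periodic. In particular,
$\eps$ is such that $a^\eps$ is $\Omega$-periodic. Scalar operators act on
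vectors componentwise, and cross products with a Jacobian are taken column
by column. We write $j_+=\max(j,0)$. Constants may depend on $\Omega$, $a$,
$\alpha$, $T$, $M$, $\m_0$ and the fixed indices introduced below, but never
on $\eps$, $t$ or $\tau$.

\subsection{Function spaces and norms.}\label{sec:norms}

For $0<\eps<1$ put $D=\eps\nabla$, $D^\beta=\eps^{|\beta|}\partial_x^\beta$
and
\[
 \|f\|_k^2=\sum_{|\beta|\le k}\|D^\beta f\|_{L^2}^2,\qquad
 \|f\|_{k,\infty}=\max_{|\beta|\le k}\|D^\beta f\|_{L^\infty}.
\]
Then $\|a^\eps\|_{k,\infty}\le C$ and $\|f\|_{H^k}\le\eps^{-k}\|f\|_k$. We
use four standard facts.
\begin{itemize}
\item[(S1)] For $k\ge2$, $H^k$ is an algebra and embeds in $W^{k-2,\infty}$.
\item[(S2)] For each $\delta>0$,
$\|f\|_k\le\delta\|f\|_{k+1}+C_\delta\|f\|_0$. This follows from Parseval's
identity.
\item[(S3)] If $\z\in H^k\cap L^\infty$ has components $z_i$, and if $l\ge1$
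and $|\beta_1|+\dots+|\beta_l|\le k$, then
\[
 \|D^{\beta_1}z_{i_1}\cdots D^{\beta_l}z_{i_l}\|_0
 \le C\|\z\|_{L^\infty}^{l-1}\|\z\|_k .
\]
This is Moser's product inequality \cite[Chapter~13, Section~3]{Taylor} of
order $k'=\sum_i|\beta_i|$, multiplied by $\eps^{k'}$.
\item[(S4)] For smooth, positive, periodic $a$, the operator
$L_2=\nabla_y\cdot(a(y)\nabla_y)$ is self-adjoint in $L^2(Y)$. The
eigenvalues of $-L_2$ are $0=\lambda_0<\lambda_1\le\dots$, and its kernel
consists of the constants. For each $p$, the norm $\|(1-L_2)^pc\|_{L^2(Y)}$
is equivalent to $\|c\|_{H^{2p}(Y)}$.
\end{itemize}

\subsection{A useful identity.}

Define
\begin{align*}
 B(\bu)\w&=-\bu\times\w-\alpha\,\bu\times(\bu\times\w),\\
 \NN(\bu)&=\nabla\cdot\bigl(a^\eps(\alpha\nabla\bu-\bu\times\nabla\bu)\bigr)
           +\alpha a^\eps|\nabla\bu|^2\bu .
\end{align*}
Note that $\bu\cdot B(\bu)\w=0$. From the relations
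$\bu\times(\bu\times\w)=(\bu\cdot\w)\bu-|\bu|^2\w$,
$\nabla\cdot(a^\eps\bu\times\nabla\bu)=\bu\times L\bu$ and
$\bu\cdot L\bu=\frac12L|\bu|^2-a^\eps|\nabla\bu|^2$ we get, for $\bu$ of any
length,
\begin{equation}\label{eq:identity}
 \NN(\bu)=B(\bu)L\bu-\alpha(|\bu|^2-1)L\bu+\tfrac{\alpha}{2}\,\bu\,L(|\bu|^2-1).
\end{equation}

\section{Main results}\label{sec:main}

Let $\m^\eps$ and $\m_0$ be classical solutions of
\begin{equation}\label{eq:problems}
 \partial_t\m^\eps=B(\m^\eps)L\m^\eps,\qquad
 \partial_t\m_0=B(\m_0)\bar L\m_0,\qquad
 \m^\eps|_{t=0}=\m_0|_{t=0}=\m_{\mathrm{init}},
\end{equation}
on $[0,T^\eps]$ and $[0,T]$ respectively, where $T^\eps=\eps^\sigma T$ and
$0\le\sigma\le2$. The homogenized operator $\bar L$ and the correctors $\m_j$
are defined in Section~\ref{sec:hom}. For a function $f(x,y,t,\tau)$ we write
$\ev{f}(x,t)=f(x,x/\eps,t,t/\eps^2)$. The corrected approximations are
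\[
 \tilde\m_J^\eps=\m_0+\sum_{j=1}^J\eps^j\ev{\m_j}.
\]
The hypotheses are those of \cite{LR1}.
\begin{itemize}
\item[(A1)] $a$ is smooth and $Y$-periodic, with $0<a_{\min}\le a\le a_{\max}$.
\item[(A2)] $|\m_{\mathrm{init}}|\equiv1$. Hence $|\m^\eps|\equiv|\m_0|\equiv1$,
since $\bu\cdot B(\bu)\w=0$.
\item[(A3)] $0<\alpha\le1$ and $0<\eps<1$.
\item[(A4)] $\m^\eps\in C^1([0,T^\eps];H^{s+1})$ for some $s\ge1$, and
$\|\nabla\m^\eps\|_{L^\infty}\le M$ on $[0,T^\eps]$ with $M$ independent of
$\eps$.
\item[(A5)] For some $r\ge5$, $\partial_t^k\m_0\in C([0,T];H^{r-2k})$
whenever $0\le2k\le r$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume (A1)--(A5). Let $0\le\sigma\le2$, $J\ge0$ and
$0\le q\le q_J:=\min(s,\,r-3-\max(2,J))$. Then
\[
 \|\m^\eps(\cdot,t)-\tilde\m_J^\eps(\cdot,t)\|_{H^q}\le C\eps^{\mu_J-q},
 \qquad 0\le t\le T^\eps,
\]
where $C$ is independent of $\eps$ and $t$, and
\[
 \mu_0=1,\qquad \mu_1=1+\min(\sigma,1),\qquad
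 \mu_J=2+(\sigma-1)(J-1)\quad\text{for }J\ge2 .
\]
\end{theorem}

This contains every case of \cite[Theorem~3.1]{LR1}. That theorem bounds the
same error by $C\eps^{\mu-q}$ for $q\le q_J$, with the following exponents.
\[
\begin{array}{l|l|l}
 \text{case} & \mu\text{ in \cite{LR1}} & \mu_J\\ \hline
 \sigma=0,\ 0\le J\le2,\ q\le1 & 1 & 1\\
 0<\sigma\le1,\ J=1 & 1+\sigma/2 & 1+\sigma\\
 0<\sigma\le1,\ J\ge2 & 2+(\sigma-1)(J-1)-\sigma/2 & 2+(\sigma-1)(J-1)\\
 1<\sigma\le2,\ J\ge1 & 2+(\sigma-1)(J-1)-\rho & 2+(\sigma-1)(J-1)
\end{array}
\]
Here $\rho=\max\bigl(0,\frac\sigma2-(\sigma-1)(r-3-J-q)\bigr)\ge0$. In the
first row, the condition $q\le q_J$ always holds for $q=0$, and it means
$r\ge6$ for $q=1$. The restriction $\sigma\ge1-1/(J-2)$, imposed in
\cite{LR1} for $J\ge3$, is not needed here.

\subsection{Proof of Theorem \ref{thm:main}.}

We show that $\|\m^\eps-\tilde\m_J^\eps\|_q\le C\eps^{\mu_J}$, which implies
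the theorem. Let $K=\max(2,J)$ if $\sigma\ge1$ and $K=2$ if $\sigma<1$, and
put $\bu=\tilde\m_K^\eps$. By Theorem~\ref{thm:correctors}, $\bu$ belongs to
$C^1([0,T^\eps];H^{q+1})$ and, for $1\le j\le\max(2,J)$,
\begin{equation}\label{eq:size}
 \|\eps^j\ev{\m_j}\|_{q+1,\infty}\le C\eps^{\nu_j},\qquad
 \nu_1=1,\quad \nu_j=2+(\sigma-1)(j-2)\ \text{ for }j\ge2 .
\end{equation}
The choice of $K$ gives $\nu_j\ge1$ for $1\le j\le K$. Since also
$\m_0\in C([0,T];W^{q+1,\infty})$, it follows that
$\|\bu\|_{q+1,\infty}+\|\nabla\bu\|_{L^\infty}\le C$. Moreover,
$\bu(\cdot,0)=\m_{\mathrm{init}}$, because the correctors vanish at $\tau=0$.
The stability estimate, Theorem~\ref{thm:stab}, and the residual bound,
Theorem~\ref{thm:residual}, now give
\[
 \|\m^\eps-\tilde\m_K^\eps\|_q
 \le C\eps^\sigma\sup_{[0,T^\eps]}\|\partial_t\bu-\NN(\bu)\|_q
 \le C\eps^{\sigma+1+(\sigma-1)(K-2)}=C\eps^{\mu_K}.
\]
This is the claim if $J=K$. Otherwise $K=2$ and $\mu_K=1+\sigma$, and we use
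\eqref{eq:size} for the terms by which $\tilde\m_J^\eps$ and $\tilde\m_2^\eps$
differ. For $J=1$ they add $C\eps^2$ to the error, and for $J=0$ they add
$C\eps$. For $J\ge3$ we have $\sigma<1$, so $1+\sigma$ and
$\nu_3,\dots,\nu_J$ are all at least $\mu_J$. \qed

\section{Homogenization}\label{sec:hom}

We recall the definitions of \cite[Section~4]{LR1} in a compact form. Let
$\chi_k$ be the periodic solution with zero mean of
$L_2\chi_k=-\partial_{y_k}a$, which is smooth by (S4). The homogenized
operator is
\[
 \bar L=\sum_{k,l}A^H_{kl}\,\partial_{x_k}\partial_{x_l},\qquad
 A^H_{kl}=\int_Ya\,(\delta_{kl}+\partial_{y_l}\chi_k)\,dy .
\]
With $a=a(y)$, put $L_0=\nabla_x\cdot(a\nabla_x)$,
$L_1=\nabla_x\cdot(a\nabla_y)+\nabla_y\cdot(a\nabla_x)$ and
\[
 \Lambda=L_2+\eps L_1+\eps^2L_0,\qquad \Theta=\partial_\tau+\eps^2\partial_t .
\]
By the chain rule, $\eps^2L\ev f=\ev{\Lambda f}$ and
$\eps^2\partial_t\ev f=\ev{\Theta f}$.

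Regard $\U_J=\sum_{j=0}^J\eps^j\m_j$ as a polynomial in $\eps$. The correctors
$\m_j(x,y,t,\tau)$, $j\ge1$, are periodic in $y$, vanish at $\tau=0$, and are
determined by the requirement
\begin{equation}\label{eq:hierarchy}
 \Theta\U_J\equiv B(\U_J)\Lambda\U_J\pmod{\eps^{J+1}} .
\end{equation}
Write $B_0=B(\m_0)$. Since $L_2\m_0=0$, the coefficient of $\eps^j$ in
\eqref{eq:hierarchy} reads
\begin{equation}\label{eq:corrector}
 \partial_\tau\m_j=B_0L_2\m_j+\F_j,\qquad \m_j|_{\tau=0}=0,
\end{equation}
where $\F_j$ is the coefficient of $\eps^j$ in
$B(\U_{j-1})\Lambda\U_{j-1}-\eps^2\partial_t\U_{j-1}$. These are the corrector
equations of \cite{LR1}. If $B_1$ denotes the coefficient of $\eps$ in
$B(\m_0+\eps\m_1)$, then
\begin{equation}\label{eq:F12}
 \F_1=B_0L_1\m_0,\qquad
 \F_2=B_0(L_0\m_0+L_1\m_1-\bar L\m_0)+B_1(L_1\m_0+L_2\m_1),
\end{equation}
where we used the homogenized equation to replace $\partial_t\m_0$.

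\section{Stability estimate}\label{sec:stab}

In this section $\m=\m^\eps$. Since $|\m|=1$, the identity
\eqref{eq:identity} gives $\partial_t\m=\NN(\m)$.

\begin{theorem}\label{thm:stab}
Assume (A1)--(A4) and let $0\le q\le s$. Let $\bu\in C^1([0,T^\eps];H^{q+1})$
satisfy $\bu(\cdot,0)=\m_{\mathrm{init}}$ and, on $[0,T^\eps]$,
\[
 \|\bu\|_{q+1,\infty}+\|\nabla\bu\|_{L^\infty}\le\tilde M,\qquad
 \|\res\|_q\le\bar\eta,\quad\text{where }\res=\partial_t\bu-\NN(\bu).
\]
Then $\|\m-\bu\|_q\le C\eps^\sigma\bar\eta$ on $[0,T^\eps]$, with $C$ depending
on $\tilde M$ but not on $\bar\eta$.
\end{theorem}

\begin{proof}
The error $\e=\m-\bu$ vanishes at $t=0$ and satisfies
\begin{equation}\label{eq:error}
 \partial_t\e=\nabla\cdot\G+\g-\res,
\end{equation}
where
\[
 \G=a^\eps(\alpha\nabla\e-\m\times\nabla\e-\e\times\nabla\bu),\qquad
 \g=\alpha a^\eps(|\nabla\m|^2\m-|\nabla\bu|^2\bu).
\]

\emph{$L^2$-estimate.} As $\m$, $\bu$ and their gradients are bounded,
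$|\g|\le C(|\e|+|\nabla\e|)$. We test \eqref{eq:error} with $\e$. The term
$\m\times\nabla\e$ is orthogonal to $\nabla\e$, so
\[
 \tfrac12\tfrac{d}{dt}\|\e\|_0^2+\alpha a_{\min}\|\nabla\e\|_0^2
 \le C\|\e\|_0\bigl(\|\e\|_0+\|\nabla\e\|_0\bigr)+\bar\eta\|\e\|_0 .
\]
Young's inequality gives
$\frac{d}{dt}\|\e\|_0^2\le(C+\eps^{-\sigma})\|\e\|_0^2+\eps^\sigma\bar\eta^2$.
Since $t\le\eps^\sigma T$, Gr\"onwall's inequality yields
\begin{equation}\label{eq:L2}
 \|\e\|_0\le C\eps^\sigma\bar\eta .
\end{equation}

\emph{Higher-order estimate.} Let $q\ge1$ and $|\beta|\le q$. The function
$\z=(\e,D\e)$ is uniformly bounded, and $\|\z\|_k\le C\|\e\|_{k+1}$. After
substituting $\m=\bu+\e$, we see that $\eps^2\g$ is a polynomial in $\z$
without constant term, whose coefficients are polynomials in $a^\eps$, $\bu$
and $D\bu$. By the product rule and (S3),
\[
 \|\eps^2\g\|_q\le C\|\z\|_q\le C\|\e\|_{q+1}.
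\]
In $D^\beta(\eps\G)$ we single out the highest derivatives of $\e$,
\[
 D^\beta(\eps\G)=a^\eps\bigl(\alpha DD^\beta\e-\m\times DD^\beta\e\bigr)+\G_\beta .
\]
With $\m=\bu+\e$, each term of $\G_\beta$ is a bounded coefficient times either
$D^{\beta'}\e$ with $|\beta'|\le q$, or $D^{\beta'}\e\times D^{\beta''}D\e$ with
$|\beta'|+|\beta''|\le q$ and $|\beta''|\le q-1$. In both cases this is a
product of derivatives of $\z$ of total order at most $q-1$. Hence (S3) gives
\[
 \|\G_\beta\|_0\le C\|\z\|_{q-1}\le C\|\e\|_q .
\]

Now apply $\eps^2D^\beta$ to \eqref{eq:error}. The resulting equation holds in
$H^{-1}$, so we may test it with $D^\beta\e\in H^1$. The term
$\m\times DD^\beta\e$ drops out by orthogonality, and summing over $\beta$
gives
\[
 \tfrac{\eps^2}{2}\tfrac{d}{dt}\|\e\|_q^2+\alpha a_{\min}\|D\e\|_q^2
 \le C\|\e\|_q\|\e\|_{q+1}+\eps^2\bar\eta\|\e\|_q .
\]
Since $\|\e\|_{q+1}^2\le\|\e\|_0^2+\|D\e\|_q^2$, Young's inequality and then
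(S2) lead to
\[
 \eps^2\tfrac{d}{dt}\|\e\|_q^2+\alpha a_{\min}\|\e\|_{q+1}^2
 \le C\|\e\|_q^2+\eps^4\bar\eta^2
 \le\tfrac12\alpha a_{\min}\|\e\|_{q+1}^2+C\|\e\|_0^2+\eps^4\bar\eta^2 .
\]
By \eqref{eq:L2} and $\sigma\le2$, we conclude that
\[
 \eps^2\tfrac{d}{dt}\|\e\|_q^2+\tfrac12\alpha a_{\min}\|\e\|_q^2
 \le C\eps^{2\sigma}\bar\eta^2 .
\]
As $\e(\cdot,0)=0$, this implies
$\frac12\alpha a_{\min}\|\e\|_q^2\le C\eps^{2\sigma}\bar\eta^2$ on $[0,T^\eps]$.
\end{proof}

\section{Estimates of the correctors and the residual}\label{sec:corr}

We assume (A1)--(A3) and (A5) from here on.

\subsection{Functions with separated variables.}

For $0\le j\le r-2$, let $\WW_j$ be the algebra of polynomials in the
components of $\partial_x^\beta\m_0$, $|\beta|\le j$. By (S1) and (A5),
\begin{equation}\label{eq:W}
 \WW_j\subset C([0,T];H^{r-j})\cap C^1([0,T];H^{r-j-2}),
\end{equation}
because the right-hand side is an algebra containing the generators. Given a
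weight $\omega(\tau)\ge0$, let $\PP_j(\omega)$ consist of the functions whose
components are finite sums of products
\[
 c(y,\tau)\,w(x,t),\qquad w\in\WW_j,\qquad
 \|c(\cdot,\tau)\|_{H^p(Y)}\le C_p\,\omega(\tau)\ \text{ for all $p$},
\]
with $c$ real and smooth on $Y\times[0,\infty)$. These classes increase with
$j$, and as long as all indices are at most $r-2$,
\begin{equation}\label{eq:rules}
 \PP_j(\omega)\PP_j(\omega')\subset\PP_j(\omega\omega'),\qquad
 L_i\PP_j(\omega)\subset\PP_{j+2-i}(\omega),\qquad
 \partial_t\PP_j(\omega)\subset\PP_{j+2}(\omega).
\end{equation}
The last rule holds because
$\partial_t\partial_x^\beta\m_0=\partial_x^\beta(B_0\bar L\m_0)$.

The operator $D$ acts on $\ev c$ as $\nabla_y$ acts on $c$. So for $c$ as above
and any $w(x,t)$,
\begin{equation}\label{eq:eval}
 \|\ev{cw}\|_k\le C\omega(t/\eps^2)\|w\|_{H^k},\qquad
 \|\ev{cw}\|_{k,\infty}\le C\omega(t/\eps^2)\|w\|_{W^{k,\infty}} .
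\end{equation}
On $[0,T^\eps]$ we will use that $1+t/\eps^2\le(1+T)\eps^{\sigma-2}$.

\subsection{Linear equation.}

\begin{lemma}\label{lem:linear}
Let $\gamma=\alpha\lambda_1$, and consider $\partial_\tau\f=B_0L_2\f+\F$ with
$(x,t)$ as parameters.
\begin{itemize}
\item[(a)] Let $\F=0$ and $\f|_{\tau=0}=c(y)\w(x,t)$, where $c$ is smooth with
zero mean, $\w\in\WW_j^3$ and $\w\perp\m_0$. Then the solution, denoted by
$S(\tau)(c\w)$, lies in $\PP_j(e^{-\gamma\tau})$.
\item[(b)] Let $\F\in\PP_j(\omega)$ and $\f|_{\tau=0}=0$. Then the solution lies
in $\PP_j\bigl(\int_0^\tau\omega\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Solutions are unique, since for $\F=0$ we have
$\frac12\partial_\tau\|\f\|_{L^2(Y)}^2=-\alpha\int_Ya|\m_0\times\nabla_y\f|^2dy\le0$.
Let $E(\tau)=\exp\bigl(\tau(\alpha+\ii)L_2\bigr)$, which multiplies the $k$th
eigenfunction by $e^{-(\alpha+\ii)\lambda_k\tau}$. By (S4), $E(\tau)$ is bounded
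on each $H^{2p}(Y)$ uniformly in $\tau\ge0$, and it has norm at most
$C_pe^{-\gamma\tau}$ on functions with zero mean. Put
\[
 \Pi\w=\w-(\m_0\cdot\w)\m_0+\ii\,\m_0\times\w .
\]
Since $|\m_0|=1$, we have $B_0\m_0=0$ and $B_0\Pi\w=(\alpha+\ii)\Pi\w$.
Therefore, for any smooth real $c(y)$ and any $\w\in\WW_j^3$,
\[
 S(\tau)(c\w)=c\,(\m_0\cdot\w)\m_0+\operatorname{Re}\bigl[(E(\tau)c)\,\Pi\w\bigr]
\]
solves the homogeneous equation with data $c\w$. This proves (a), where the
first term vanishes. For (b) it suffices to take $\F=c(y,\tau)\w$. Duhamel's
formula then gives
\[
 \f=\Bigl(\int_0^\tau c(\cdot,\zeta)\,d\zeta\Bigr)(\m_0\cdot\w)\m_0
 +\operatorname{Re}\Bigl[\Bigl(\int_0^\tau E(\tau-\zeta)c(\cdot,\zeta)\,d\zeta\Bigr)\Pi\w\Bigr],
\]
which has the required form.
\end{proof}

\subsection{Correction terms.}

The growth in $\tau$ is governed by a simple count. If $N\ge3$ and
$j_1,\dots,j_l$ are integers, then
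\begin{equation}\label{eq:count}
 0\le j_i<N\ \text{ for all $i$}\quad\text{and}\quad\sum_ij_i\le N
 \qquad\Longrightarrow\qquad\sum_i(j_i-2)_+\le N-3 .
\end{equation}
Indeed, the last sum is at most $(N-1)-2$ if at most one $j_i$ exceeds $2$,
and at most $N-4$ otherwise.

\begin{theorem}\label{thm:correctors}
For $0\le j\le r-3$ we have $\m_j\in\PP_j\bigl((1+\tau)^{(j-2)_+}\bigr)$. If
$q\ge0$ and $j\le r-3-q$, then $\ev{\m_j}\in C^1([0,T^\eps];H^{q+1})$ and, on
$[0,T^\eps]$,
\[
 \|\ev{\m_j}\|_{q+1,\infty}\le C\eps^{(\sigma-2)(j-2)_+}.
\]
\end{theorem}

\begin{proof}
The second statement follows from the first by \eqref{eq:W}, \eqref{eq:eval}
and $H^{q+3}\subset W^{q+1,\infty}$. The first is clear for $j=0$.

For $j=1$, let $\bphi=\sum_k\chi_k\partial_{x_k}\m_0$. The cell problem gives
$L_1\m_0=-L_2\bphi$, so \eqref{eq:corrector} becomes
$\partial_\tau\m_1=B_0L_2(\m_1-\bphi)$. Hence $\m_1=\bphi+\bv$ with
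$\bv=-S(\tau)\bphi$. As $\chi_k$ has zero mean and
$\partial_{x_k}\m_0\perp\m_0$, Lemma~\ref{lem:linear}(a) shows that
$\bv\in\PP_1(e^{-\gamma\tau})$. In particular, $\m_1\in\PP_1(1)$.

For $j=2$, inserting $\m_1=\bphi+\bv$ in \eqref{eq:F12} gives
\[
 \F_2=B_0\h+(B_0L_1\bv+B_1L_2\bv),\qquad \h=L_0\m_0+L_1\bphi-\bar L\m_0 .
\]
The bracket lies in $\PP_2(e^{-\gamma\tau})$ by \eqref{eq:rules}, so its
contribution to $\m_2$ lies in $\PP_2(1)$ by Lemma~\ref{lem:linear}(b). Next,
\[
 B_0\h=\sum_{k,l}\bigl(a\delta_{kl}+a\,\partial_{y_l}\chi_k
        +\partial_{y_l}(a\chi_k)-A^H_{kl}\bigr)\,
        B_0\partial_{x_k}\partial_{x_l}\m_0 .
\]
The scalar factors have zero mean by the definition of $A^H$, and the vector
factors are orthogonal to $\m_0$. By Lemma~\ref{lem:linear}(a), the
contribution $\int_0^\tau S(\zeta)B_0\h\,d\zeta$ of this term also lies in
$\PP_2(1)$.

For $j\ge3$ we use induction. The forcing $\F_j$ consists of
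$-\partial_t\m_{j-2}$ and of cross products of some $L_i\m_l$ with one or two
of $\m_0,\dots,\m_{j-1}$. In each product $l+2-i\le j$, and the indices of the
factors are less than $j$ and have sum at most $j$. By \eqref{eq:rules} and
\eqref{eq:count}, $\F_j\in\PP_j\bigl((1+\tau)^{j-3}\bigr)$.
Lemma~\ref{lem:linear}(b) completes the induction.
\end{proof}

\subsection{Residual.}

\begin{theorem}\label{thm:residual}
Let $q\ge0$ and $2\le K\le r-3-q$, and suppose that $K=2$ or $\sigma\ge1$. Then
$\bu=\tilde\m_K^\eps$ satisfies, on $[0,T^\eps]$,
\[
 \|\partial_t\bu-\NN(\bu)\|_q\le C\eps^{1+(\sigma-1)(K-2)} .
\]
\end{theorem}

\begin{proof}
Put $\U=\U_K$ and $\kappa=|\U|^2-1=\sum_j\eps^j\kappa_j$. By
\eqref{eq:identity}, we have $\eps^2(\partial_t\bu-\NN(\bu))=\ev\R$ with
\[
 \R=\Theta\U-B(\U)\Lambda\U+\alpha\kappa\Lambda\U-\tfrac\alpha2\,\U\Lambda\kappa .
\]
Taking the scalar product of \eqref{eq:hierarchy} with $\U$ gives
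$\Theta\kappa\equiv0\pmod{\eps^{K+1}}$. This means
$\partial_\tau\kappa_j=-\partial_t\kappa_{j-2}$ for $0\le j\le K$, with
$\kappa_{-1}=\kappa_{-2}=0$. Every $\kappa_j$ vanishes at $\tau=0$, so
$\kappa_0=\dots=\kappa_K=0$ by induction. Together with \eqref{eq:hierarchy},
this shows that $\R$ is a finite sum
\[
 \R=\sum_{N\ge K+1}\eps^N\R_N .
\]

The term $\partial_\tau\U$ has degree at most $K$ and does not contribute to
this sum. So $\R_N$ is a sum of products of components of $\m_0,\dots,\m_K$ and
their derivatives in $x$, $y$ and $t$, with smooth coefficients depending on
$y$. In each product the indices are at most $K<N$ and have sum at most $N$.
The only slow derivatives in a product are at most two in $x$, or a single one
in $t$.

By Theorem~\ref{thm:correctors}, the components of $\R_N$ are therefore finite
sums of terms $c(y,\tau)w(x,t)$. Since $r-K\ge q+3$, \eqref{eq:W} shows that
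all factors of $w$ are bounded in $H^{q+2}\subset W^{q,\infty}$, except possibly
one, which is bounded in $H^{q+1}$. Thus $\|w\|_{H^q}\le C$.

If $K=2$, then $c$ has weight $1$, and \eqref{eq:eval} gives
$\eps^N\|\ev{\R_N}\|_q\le C\eps^3$. If $\sigma\ge1$, we use that $c$ has weight
$(1+\tau)^{N-3}$ by \eqref{eq:count}, and get
\[
 \eps^N\|\ev{\R_N}\|_q\le C\eps^{N+(\sigma-2)(N-3)}
 =C\eps^{3+(\sigma-1)(N-3)}\le C\eps^{3+(\sigma-1)(K-2)} .
\]
In both cases the theorem follows on summing over $N$ and dividing by $\eps^2$.
\end{proof}

\end{document}
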